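# Inverse Fermi-surface reservoir-engineering and a Fulde-Ferrell superfluid that is stable at all wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to choose the reservoirs of a driven-dissipative Fermi gas so that a prescribed Fulde-Ferrell (FF) superfluid becomes a stable steady state. In the weak-coupling mean-field theory, the reservoirs act through one function, the logarithmic potential of their chemical potentials. A sum rule for this function shows that the FF state is unstable when it first emerges from the normal state, for any mirror-symmetric set of reservoirs, including the two-reservoir setup proposed earlier. This obstruction can be removed at finite amplitude. In three dimensions, take any pair momentum $Q>0$ and amplitude $\Delta>0$ with $v_{\rm F}Q/2+\Delta$ below the equilibrium gap. We construct a finite set of reservoirs for which the FF state with these values is a steady state without spin imbalance or current. All its linear modes, including Larkin-Ovchinnikov modulations, are damped, apart from the uniform phase rotation.

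---

*Introduction*— The form of a Cooper-pair condensate is decided by how the states near the Fermi surface (FS) are occupied. When a magnetic field separates the two spin FSs, pairs can acquire momentum and form the Fulde-Ferrell (FF) state $\Delta e^{i\mathbf Q\cdot\mathbf r}$ [1] or the Larkin-Ovchinnikov (LO) state $\Delta\cos(\mathbf Q\cdot\mathbf r)$ [2]. In a clean isotropic system near the transition, the FF state loses to superpositions of plane waves [2–4].

A bias voltage can take the place of the magnetic field [5]. Kawamura, Hanai, and Ohashi developed this into a design principle, FS reservoir-engineering [6,7]. They coupled a spin-balanced gas to two reservoirs and found a non-equilibrium FF-like (NEFF) state, which they reported to be metastable. Their analysis left out LO-type order parameters. When general modulations were allowed in a lattice simulation, the system relaxed to an LO-type state instead [8]. Later work added a magnetic field [9], unequal couplings, and impurities [10], still with two leads. Plane-wave states have also been predicted in driven bilayers, where they rely on the layered geometry [11]. To our knowledge, no choice of reservoirs has been shown to make the NEFF state of a uniform isotropic gas stable against all modulations.

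In this letter, we solve this inverse problem. We use the weak-coupling (quasiclassical) mean-field theory in dimension $d=2$ or $3$. Let $\Delta_0$ be the ground-state gap of the isolated gas, and let $q=v_{\rm F}Q/2$. We call a set of reservoirs *mirror symmetric* when their chemical potentials and couplings are symmetric about the mean chemical potential $\mu$. We prove two statements.

**(I)** For every mirror-symmetric set of reservoirs, at any temperature $T_{\rm env}$ and damping rate $\Gamma>0$, the NEFF state that emerges continuously at the onset of pairing is dynamically unstable at small amplitude.

**(II)** Let $d=3$, $q>0$, $\Delta>0$, and $q+\Delta<\Delta_0$. For all sufficiently small $\Gamma>0$ and $T_{\rm env}\ge0$, there is a finite mirror-symmetric set of reservoirs for which $\Delta e^{-2i\mu t}e^{i\mathbf Q\cdot\mathbf r}$ is a steady state with no spin imbalance and no current. Every linear mode about it, at every wave vector, is damped, except the uniform phase rotation. The same holds for $d=2$ if $\Delta\ne q$.

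Statement (II) is the main result. It rests on the following observation. The gaps of the FF state, taken over all directions on the FS, fill the energy window $|E|\le q+\Delta$. Any modulation with a component along $\mathbf Q$ opens new gaps outside this window. The reservoirs can make such gaps costly without affecting the FF state itself.

Below, $\hbar=k_{\rm B}=1$. We also set $v_{\rm F}=2$, so that $\mathbf Q=\mathbf q$.

*Multi-reservoir model*— We take the gas of Ref. [6], with contact attraction $-U$, and attach any finite number of spin-independent wide-band reservoirs. The pair field is the only self-consistent field. Reservoir $\alpha$ has chemical potential $\mu+V_\alpha$ and contributes $w_\alpha\Gamma$ to the damping, with $\sum_\alpha w_\alpha=1$. Reference [6] is the case $V_\alpha=\pm\delta\mu$, $w_\alpha=1/2$, $\Gamma=2\gamma$.

The reservoir self-energies derived in Ref. [7] are additive. In the frame where the factor $e^{-2i\mu t}$ is removed, they are $\Sigma^{\rm R}=-i\Gamma$ and $\Sigma^{\rm K}=-2i\Gamma F(\omega)$, with

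$$F(\omega)=\sum_\alpha w_\alpha\tanh\frac{\omega-V_\alpha}{2T_{\rm env}}\equiv\int m(dV)\,{\rm sgn}(\omega-V).\tag{1}$$

Here $m$ is an even probability measure. Mirror symmetry makes both self-energies multiples of the unit matrix in Nambu space. The two spins are equally populated by symmetry.

For a static Bogoliubov-de Gennes Hamiltonian $H$, we thus have $G^{\rm K}=F(G^{\rm R}-G^{\rm A})$. The spectral function $\mathcal D(\omega)=(\Gamma/\pi)[(\omega-H)^2+\Gamma^2]^{-1}$ is positive definite and obeys

$$\int d\omega\,{\rm sgn}(\omega-V)\mathcal D(\omega)=\frac2\pi\arctan\frac{H-V}{\Gamma}=\frac1\pi\sum_\pm\int_0^\infty\frac{d\omega}{H-V\pm i(\omega+\Gamma)}.$$

Steady states are therefore described by the zero-temperature Matsubara theory at the complex frequency $z=\omega+\Gamma+iV$, averaged over $V$. This extends the correspondence between bias and Zeeman field in Ref. [5].

In the Riccati form of the quasiclassical theory [12], the gap equation is

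$$\frac{\Delta(\mathbf r)}{\lambda}=\mathcal I\langle f\rangle,\qquad\mathcal I[\,\cdot\,]=\int m(dV)\int_0^{\omega_c}d\omega\,[\,\cdot\,],\qquad f=\frac{2a}{1+ab},\tag{2}$$

$$2(z+\mathbf n\cdot\nabla)a=\Delta-\Delta^*a^2,\qquad2(z-\mathbf n\cdot\nabla)b=\Delta^*-\Delta b^2.\tag{3}$$

The brackets average over the FS direction $\mathbf n$. We write $\lambda=N(0)U$, with $N(0)$ the density of states, and send $\omega_c\to\infty$ at fixed $\Delta_0=2\omega_ce^{-1/\lambda}$. The current is proportional to ${\rm Im}\,\mathcal I\langle\mathbf ng\rangle$, where $g=(1-ab)/(1+ab)$.

The reservoirs enter the static theory only through the even function

$$A(E)=\int m(dV)\ln\frac{2|\Gamma+i(V+E)|}{\Delta_0},\qquad{\rm Re}\,\mathcal I\Big[\frac1{z+iE}\Big]=\frac1\lambda-A(E).\tag{4}$$

The imaginary part of the last integral is odd in $E$ and cancels in all the angular averages below.

*NEFF state and its stability criterion*— For $\Delta(\mathbf r)=\Delta e^{i\mathbf q\cdot\mathbf r}$, put

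$$y=\mathbf q\cdot\mathbf n,\qquad\zeta=z+iy,\qquad\Omega=\sqrt{\zeta^2+\Delta^2}.$$

After the plane-wave factors are removed, Eq. (3) gives $a=b=a_0=\Delta/(\zeta+\Omega)$, $f=\Delta/\Omega$, and $g=\zeta/\Omega$. The quantity $1/\Omega$ is the average of $(\zeta+i\Delta\cos\vartheta)^{-1}$ over $\vartheta\in[0,\pi]$. We include this average in the brackets from now on. The gap equation becomes

$$\langle A(y+\Delta\cos\vartheta)\rangle=0.\tag{5}$$

In this gauge the state is translation invariant. A general perturbation therefore splits into independent modes $(\delta\Delta,\delta\Delta^*)=(u_+,u_-)e^{i\mathbf k\cdot\mathbf r+st}$.

Let $O_\pm$ be the Nambu raising and lowering matrices multiplied by $e^{i\mathbf k\cdot\mathbf r}$. The linearized Dyson equation, $\delta G^{\rm K}=G^{\rm R}\delta H\,G^{\rm K}+G^{\rm K}\delta H\,G^{\rm A}$, gives the mode equation $M(s)u=0$. With the trace taken per unit volume,

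$$M_{ij}(s)=\frac{\delta_{ij}}U-\int d\omega\,d\omega'\,{\rm Tr}\big[O_i^\dagger\mathcal D(\omega)O_j\mathcal D(\omega')\big]\frac{F(\omega)-F(\omega')}{2(\omega-\omega'-is)}.$$

The trace is a positive-definite Gram matrix, and $F$ is nondecreasing. Hence

$$M(s)=M(0)+sZ(s),\qquad Z(s)=\int\frac{Y(\nu)\,d\nu}{s+i\nu},\tag{6}$$

where $M(0)$ is Hermitian and $Y(\nu)$ is continuous and positive definite. The Hermitian part of $Z(s)$ is positive definite for ${\rm Re}\,s\ge0$. On the imaginary axis it equals $\pi Y(-{\rm Im}\,s)$.

A mode with $s\ne0$ must satisfy

$${\rm Re}(1/s)\,u^\dagger M(0)u+{\rm Re}\,u^\dagger Z(s)u=0.$$

This excludes nonzero imaginary $s$. It also excludes ${\rm Re}\,s>0$ when $M(0)\ge0$. Thus *all modes at $\mathbf k$ are damped if $M(0)>0$.*

Conversely, let $M(0)$ be invertible, and deform $Z$ linearly into the unit matrix. By the same argument, no root crosses the imaginary axis. No root escapes to infinity, because $sZ(s)\simeq N(0)\ln s$ at large $|s|$. At the end of the deformation, the roots are minus the eigenvalues of $M(0)$. Thus *each negative eigenvalue of $M(0)$ gives a growing mode.* This is the reasoning of the Kelvin-Tait-Chetaev theorem [13].

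We now compute $M(0)$. With $\kappa=\mathbf k\cdot\mathbf n$, Eq. (3) gives

$$\delta a=\frac{u_+-a_0^2u_-}{2(\Omega+i\kappa)},\qquad\delta b=\frac{u_--a_0^2u_+}{2(\Omega-i\kappa)},$$

$$\delta f=\frac{2(\delta a-a_0^2\delta b)}{(1+a_0^2)^2}=\frac{(\Omega^2+\zeta^2-2i\kappa\zeta)u_+-\Delta^2u_-}{2\Omega(\Omega^2+\kappa^2)}.\tag{7}$$

The equation for $\delta\Delta^*$ follows from $u_+\leftrightarrow u_-$ and $\kappa\to-\kappa$. We eliminate $1/\lambda=\mathcal I\langle1/\Omega\rangle$ and introduce amplitude and phase variables by $u_\pm=\rho\pm\theta$. The matrix $M(0)$ is real, so we may take these real. Then $u^\dagger M(0)u=2N(0)\mathcal H$, where

$$\mathcal H=\big\langle e_\kappa^2K\rho^2+2\kappa C\rho\theta+\kappa^2K\theta^2\big\rangle,\qquad e_\kappa=\sqrt{\Delta^2+\kappa^2},\tag{8}$$

$$K={\rm Re}\,\mathcal I\Big[\frac1{\Omega(\Omega^2+\kappa^2)}\Big],\qquad C={\rm Re}\,\mathcal I\Big[\frac{i\zeta}{\Omega(\Omega^2+\kappa^2)}\Big].$$

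These kernels are divided differences of $A$. Define the three nodes

$$E_1=y+\Delta\cos\vartheta,\qquad E_{2,3}=y\pm e_\kappa.$$

The first integrand is the $\vartheta$ average of $\prod_l(z+iE_l)^{-1}=-h[E_1,E_2,E_3]$, where $h(E)=(z+iE)^{-1}$ and the square brackets denote the second divided difference. For $C$, we use $(E-y)h=i\zeta h-i$. Equation (4) then yields

$$\mathcal H=\mathcal H_{\mathbf k}[A]\equiv\big\langle(\ell A)[E_1,E_2,E_3]\big\rangle,\qquad\ell(E)=e_\kappa^2\rho^2+\kappa^2\theta^2+2\kappa\rho\theta(E-y).\tag{9}$$

This is linear in $A$, and we use it to define $\mathcal H_{\mathbf k}[\phi]$ for other even functions $\phi$. Note that $\ell(y\pm e_\kappa)=(e_\kappa\rho\pm\kappa\theta)^2$.

*NEFF instability at the onset*— We first prove (I). The inverse static pair susceptibility of the normal state is proportional to the radial function $D(\mathbf p)=\langle A(\mathbf p\cdot\mathbf n)\rangle$. At the onset, $D$ has a minimum on a sphere of radius $q_c>0$.

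Consider adding a second plane wave with wave vector $\mathbf q'=\mathbf q+\mathbf k$, where $|\mathbf q'|=|\mathbf q|$. With $\zeta'=\zeta+i\kappa$, the coefficient of $u_+$ in Eq. (7) is

$$\frac1{\zeta'}+\frac{\Delta^2}2\,\partial_z\frac1{\zeta\zeta'}+O(\Delta^4).$$

Also, $1/\Omega=1/\zeta+(\Delta^2/4)\,\partial_z\zeta^{-2}+O(\Delta^4)$. Since $D(\mathbf q')=D(\mathbf q)$, we obtain

$$\frac{M_{++}(0)}{N(0)}=\frac{\Delta^2}4\big[2J(\mathbf q,\mathbf q')-J(\mathbf q,\mathbf q)\big]+O(\Delta^4).\tag{10}$$

Here $J$ is the quartic coupling of LO theory [2,3]. With $y'=\mathbf q'\cdot\mathbf n$, it is

$$J(\mathbf q,\mathbf q')=\Big\langle\frac{A'(y)-A'(y')}{y-y'}\Big\rangle=\int_0^1dv\,(\nabla^2D)\big(\mathbf q+v(\mathbf q'-\mathbf q)\big).\tag{11}$$

Thus $J$ is the mean of $\nabla^2D$ along the chord from $\mathbf q$ to $\mathbf q'$.

Fill the ball of radius $q_c$ with parallel chords, labeled by their transverse position $\mathbf b$. Gauss's theorem gives the sum rule

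$$\int d^{d-1}b\;|\mathbf q-\mathbf q'|\,J(\mathbf q,\mathbf q')=\int_{|\mathbf p|<q_c}d^dp\,\nabla^2D\;\propto\;D'(q_c)=0.\tag{12}$$

Suppose $J$ were nowhere negative. It would then vanish on every chord, by Eq. (12) and isotropy. A continuous function on a ball whose line integrals all vanish is zero [14], so $D$ would be harmonic and radial, hence constant, in the ball. This is impossible, since $D$ is analytic for $\Gamma>0$ and grows as $\ln p$.

Hence $J<0$ on some chord, while $J(\mathbf q,\mathbf q)=D''(q_c)\ge0$. By continuity, Eq. (10) is negative on an open set of $\mathbf k$ when $\Delta$ is small and $q$ is near $q_c$. The determinant of $M(0)$ is analytic in $\mathbf k$ and nonzero at large $k$, so $M(0)$ is invertible somewhere in that set. A growing mode follows, which proves (I).

In the weak-coupling limit, the NEFF state of Ref. [6] is therefore unstable next to its transition line. Adding mirror-symmetric reservoirs cannot cure this at the onset.

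*Inverse FS reservoir-engineering*— We next show that $A$ can be shaped freely inside an energy window. First take $\Gamma=T_{\rm env}=0$ and a continuum of reservoirs.

Fix $0<L<\Delta_0$. Let $B_L(E)={\rm arccosh}(|E|/L)$ for $|E|>L$, and $B_L(E)=0$ otherwise. We use two classical integrals of logarithmic potential theory [15]:

$$\int_0^\pi\frac{d\varphi}\pi\ln|E-L\cos\varphi|=\ln\frac L2+B_L(E),$$

$$\int_0^\pi\frac{d\varphi}\pi\cos n\varphi\,\ln|E-L\cos\varphi|=-\frac{c_n(E)}n\qquad(n=2,4,\dots).$$

Here $c_n(L\cos\varphi)=\cos n\varphi$ inside the window, and $c_n=e^{-nB_L}$ outside. We also set $c_0=1$.

Let $P$ be any even polynomial, and expand $P(L\cos\varphi)=\sum_np_n\cos n\varphi$. With $L'=\Delta_0^2/L$, we use two families of reservoirs, both labeled by $\varphi\in[0,\pi]$:

$$V=L\cos\varphi\quad\text{with weight}\quad\Big(1-w-\varepsilon\sum_{n\ge2}np_n\cos n\varphi\Big)\frac{d\varphi}\pi,$$

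$$V=L'\cos\varphi\quad\text{with weight}\quad w\,\frac{d\varphi}\pi,\qquad w=\frac12+\frac{\varepsilon p_0}{2\ln(\Delta_0/L)}.\tag{13}$$

For small $\varepsilon>0$, the weights are positive, normalized, and mirror symmetric, and $1/4\le w\le3/4$. Substitution into Eq. (4) gives

$$A_*=(1-w)B_L+wB_{L'}+\varepsilon\tilde P,\qquad\tilde P=\sum_np_nc_n.\tag{14}$$

The function $\tilde P$ is bounded and continuous, and it equals $P$ on $[-L,L]$. Thus $A_*=\varepsilon P$ inside the window. Outside, $A_*$ has a positive wall that does not shrink with $\varepsilon$.

*Stable NEFF superfluid*— We prove (II) in four steps. Throughout, $W=q+\Delta$.

**Step 1: Long wavelengths.** Let $x$ be the component of $\mathbf n$ along $\mathbf q$, and let $n_\perp$ be one transverse component. Define

$$S_j[\phi]=\frac{\langle n_\perp^{2j}\phi(qx)\rangle}{\langle n_\perp^{2j}\rangle},$$

which is the average over a sphere in $d+2j$ dimensions. Two identities follow by checking them on monomials:

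$$\langle x\phi(qx)\rangle=\frac qdS_1[\phi'],\qquad S_j[\phi]-S_{j+1}[\phi]=\frac{q^2S_{j+2}[\phi'']}{(d+2j)(d+2j+2)}.\tag{15}$$

Let $K_j(y)$ be the coefficient of $\kappa^{2j}$ in $K$, and let $C_0(y)$ be $C$ at $\kappa=0$. Their integrands are $(-1)^j\Omega^{-2j-3}$ and $i\zeta\Omega^{-3}$. Differentiating with $\partial_y=i\partial_\zeta$ gives

$$C_0'=2K_0+3\Delta^2K_1,\qquad K_j''=(2j+3)\big[(2j+4)K_{j+1}+(2j+5)\Delta^2K_{j+2}\big].\tag{16}$$

These linear relations hold when $A$ is replaced by $h$, for every $z$. Expanding in $1/z$ proves them for polynomials, and hence for any smooth $A$.

Put $\tau_j=S_{j+1}[K_j]$ and $\sigma_j=S_j[K_j]$. Since $\partial_yg=i\Delta^2\Omega^{-3}$, Eq. (15) shows that the current is proportional to $q\Delta^2\tau_0$. The state is thus current free when $\tau_0=0$.

In that case $\langle x^2K_0\rangle=\sigma_0$ and $\langle xC_0\rangle=3q\Delta^2\sigma_1/d$. Splitting $\mathbf k$ into parts along and across $\mathbf q$, the entries of Eq. (8) are

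$$\mathcal H_{\rho\rho}=\Delta^2\sigma_0+O(k^2),\qquad\mathcal H_{\rho\theta}=k_\parallel\big[3q\Delta^2\sigma_1/d+O(k^2)\big],$$

$$\mathcal H_{\theta\theta}=\sigma_0k_\parallel^2+\langle n_\perp^4\rangle\tau_1k_\perp^4+O(k_\parallel^2k^2+k^6).$$

The determinant is

$$\Delta^2\big[\sigma_0^2-(3q\Delta\sigma_1/d)^2\big]k_\parallel^2+\Delta^2\sigma_0\langle n_\perp^4\rangle\tau_1k_\perp^4+O(k_\parallel^2k^2+k^6).$$

Therefore $\mathcal H_{\mathbf k}>0$ on a punctured ball $0<k\le k_0$, provided that

$$\tau_0=0,\qquad\tau_1>0,\qquad d\,\sigma_0>3q\Delta|\sigma_1|.\tag{17}$$

Let $I$ be any closed interval that contains $[-W,W]$ in its interior. The remainders are controlled by finitely many derivatives of $A$ on $I$. The same $k_0$ thus serves for all functions that have $\tau_0=0$ and are close enough to $A$ on $I$, together with these derivatives.

**Step 2: Choice of the polynomial.** For the monomial $E^{2l}$, one has $K_{l-1}=1$ and $K_j=0$ for $j\ge l$. An even polynomial $P$ of degree at most eight can therefore be given any values of $\tau_0,\dots,\tau_3$. Its constant term is then fixed by the gap equation (5).

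We take $\tau_0=0$, $\tau_1>0$, and $\tau_2,\tau_3\ge0$. Equations (15) and (16) give

$$\sigma_3=\tau_3,\qquad\sigma_2=\tau_2+\frac{56q^2\tau_3}{(d+4)(d+6)},$$

$$\sigma_1=\tau_1+\frac{q^2(30\tau_2+35\Delta^2\tau_3)}{(d+2)(d+4)},\qquad\sigma_0=\frac{q^2(12\tau_1+15\Delta^2\sigma_2)}{d(d+2)}.$$

All of these are nonnegative, and

$$\begin{aligned}d\,\sigma_0-3q\Delta\sigma_1={}&3q\tau_1\Big(\frac{4q}{d+2}-\Delta\Big)+\frac{15q^2\Delta\,\tau_2}{d+2}\Big(\Delta-\frac{6q}{d+4}\Big)\\&+\frac{105q^3\Delta^2\tau_3}{(d+2)(d+4)}\Big(\frac{8q}{d+6}-\Delta\Big).\end{aligned}\tag{18}$$

For $d=3$, the coefficient of $\tau_2$ is positive when $\Delta>6q/7$, and that of $\tau_3$ is positive when $\Delta<8q/9$. These two ranges cover every ratio $\Delta/q$. For $d=2$, they are $\Delta>q$ and $\Delta<q$.

Set the appropriate one of $\tau_2,\tau_3$ to one, set the other to zero, and take $\tau_1>0$ small. Then Eq. (17) holds. For $d=3$ and $\Delta<4q/5$, one may simply take $\tau_1=1$ and $\tau_2=\tau_3=0$, which gives

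$$P(E)=E^4-\Big(\frac65q^2+\frac32\Delta^2\Big)E^2+\frac{q^4}5+\frac{q^2\Delta^2}{10}+\frac{3\Delta^4}8.\tag{19}$$

These polynomials also stabilize all transverse modes. For $\mathbf k\perp\mathbf q$ and $k\ne0$, symmetry gives $\mathcal H_{\rho\theta}=0$, while

$$\mathcal H_{\theta\theta}=\sum_jk^{2j+2}\langle n_\perp^{2j+2}\rangle\tau_j>0,\qquad\mathcal H_{\rho\rho}=\mathcal H_{\theta\theta}+\Delta^2\sum_jk^{2j}\langle n_\perp^{2j}\rangle\sigma_j>0.$$

Consequently, the set

$$G=\{\mathbf k:\mathcal H_{\mathbf k}[P]>0\}\cup\{0\}$$

is open and contains every $\mathbf k\perp\mathbf q$.

**Step 3: The wall.** For $L\ge W$, define the compact set

$$X_L=\{\mathbf k:\ y+e_\kappa\le L\ \text{for all }\mathbf n\}.$$

Taking $\mathbf n$ along $\mathbf q$ shows that every $\mathbf k\in X_W$ has $k_\parallel=0$. Hence $X_W\subset G$. The sets $X_L$ decrease to $X_W$ as $L\downarrow W$, so we can fix $L\in(W,\Delta_0)$ with $X_L\subset G$. We use this $L$ in Eq. (13), choose $I\subset(-L,L)$, and take $k_0$ small enough that all nodes lie in $I$ for $k\le k_0$.

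Equation (5) and the value of $\tau_0$ involve $A$ only on $[-W,W]$, where $A_*=\varepsilon P$. The prescribed state is thus a current-free steady state for $A_*$.

The wall vanishes at the node $E_1$. The $\vartheta$ average of $(e_\kappa\mp\Delta\cos\vartheta)^{-1}$ is $1/|\kappa|$, and the nodes $E_2$ and $E_3$ contribute equally under $\mathbf n\to-\mathbf n$. Equation (9) therefore becomes

$$\mathcal H_{\mathbf k}[B_L]=\Big\langle\frac{(e_\kappa\rho+\kappa\theta)^2}{e_\kappa|\kappa|}\,B_L(y+e_\kappa)\Big\rangle\ge0.\tag{20}$$

The same formula holds for $B_{L'}$. There are two cases for $\mathbf k\ne0$.

- If $\mathbf k\in X_L$, all nodes lie in $[-L,L]$. Then $\mathcal H_{\mathbf k}[\tilde P]=\mathcal H_{\mathbf k}[P]>0$.
- If $\mathbf k\notin X_L$, then $B_L(y+e_\kappa)>0$ on an open set of directions. The ratio $\kappa/e_\kappa$ is not constant on that set, so Eq. (20) is positive definite.

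We need two estimates that are uniform in $\mathbf k$. Normalize $\rho^2+\theta^2=1$.

First, for a bounded function $\phi$ that is smooth on $I$,

$$|\mathcal H_{\mathbf k}[\phi]|\le{\rm const}\times\Big(\sup_{\mathbb R}|\phi|+\|\phi\|_{C^2(I)}\Big).\tag{21}$$

To see this, choose $\delta>0$ with $[-W-\delta,W+\delta]\subset I$. If $e_\kappa\le\Delta+\delta$, all nodes lie in $I$, and the divided difference is bounded by second derivatives. Otherwise the nodes are separated by at least a fixed multiple of $e_\kappa$, while $\ell=O(e_\kappa^2)$ at each node. The same splitting shows that $\mathcal H_{\mathbf k}[\phi]$ is continuous in $\mathbf k$ when $\phi$ is continuous.

Second, Eq. (20) is bounded below by a positive constant for $k$ larger than some $k_1$. Indeed, on the directions with $|\kappa|\ge k/2$, its integrand then exceeds $(\rho+\theta\kappa/e_\kappa)^2$. The cross term averages to zero there, and $\kappa^2/e_\kappa^2\ge1/2$.

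Equation (14) now gives

$$\mathcal H_{\mathbf k}[A_*]\ge\tfrac14\mathcal H_{\mathbf k}[B_L]+\varepsilon\mathcal H_{\mathbf k}[\tilde P].$$

Within $k_0\le k\le k_1$, the points $(\mathbf k,\rho,\theta)$ where $\mathcal H_{\mathbf k}[\tilde P]\le0$ form a compact set. By the two cases above, the wall term is strictly positive on this set, so it dominates there for small $\varepsilon$. For $k>k_1$, it dominates by the two uniform estimates. We can therefore fix $\varepsilon>0$ and $c>0$ such that

$$\mathcal H_{\mathbf k}[A_*]\ge c\,(\rho^2+\theta^2)\qquad\text{for all }k\ge k_0.\tag{22}$$

**Step 4: Finitely many reservoirs with nonzero damping.** Turning on $\Gamma$ and $T_{\rm env}$ convolves $A_*$ with a Lorentzian and with the thermal kernel $[4T_{\rm env}\cosh^2(E/2T_{\rm env})]^{-1}$. The function $A_*$ is Hölder continuous with exponent $1/2$ on $\mathbb R$, and it is smooth on $(-L,L)$. As $\Gamma,T_{\rm env}\to0$, the change therefore tends to zero uniformly on $\mathbb R$, and with all derivatives on $I$.

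At fixed $\Gamma>0$, replace each $\varphi$ integral in Eq. (13) by the midpoint rule with

$$\varphi_l=\frac{(l-1/2)\pi}{N},\qquad l=1,\dots,N,\qquad N\ge5.$$

This gives $2N$ mirror-symmetric reservoirs with positive weights that sum to one. The integrand of Eq. (4) and its $E$ derivatives have bounded $\varphi$ derivatives, uniformly in $E$. The discretization error thus vanishes in the same sense as $N\to\infty$.

It remains to satisfy Eq. (5) and $\tau_0=0$ exactly. Both conditions are affine in $(p_0,p_2)$. For $A_*$, their coefficient matrix is triangular with nonzero diagonal entries. For the approximation, they can therefore be restored by changes of $p_0$ and $p_2$ that tend to zero with the approximation error.

The resulting function is $A=A_*+\eta$, where $\eta$ is as small as we wish on $\mathbb R$ and, with any fixed number of derivatives, on $I$. Equations (21) and (22) give $\mathcal H_{\mathbf k}[A]>0$ for $k\ge k_0$. Step 1, applied to $A/\varepsilon$, gives the same for $0<k\le k_0$. At $k=0$, $\mathcal H=\Delta^2\sigma_0\rho^2$ with $\sigma_0>0$, which vanishes only for the phase rotation. By Eq. (6), every other mode is damped. This proves (II).

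We note that (I) and (II) are consistent. In (I), $\Delta\to0$ at fixed $\Gamma$. In (II), the reservoirs and $\Gamma$ are chosen after $\Delta$, so that the wall is sharp enough to act on the new gaps.

The range of amplitudes in (II) is also optimal as $q\to0$. The $\vartheta$ average of $\ln|E+\Delta\cos\vartheta|$ is at least $\ln(\Delta/2)$ for any complex $E$. Equation (5) thus forces $\Delta\le\Delta_0$ for all mirror-symmetric reservoirs.

*Summary and future work*— We have turned FS reservoir-engineering into an inverse design method. The sum rule (12) shows that the NEFF state is unstable at its onset for all mirror-symmetric reservoirs. At finite amplitude, the reservoirs of Eq. (13) make it stable against every linear perturbation, with pair momentum and amplitude chosen independently in the range $q+\Delta<\Delta_0$. A polynomial profile inside the energy window controls long-wavelength and transverse modes, and the wall outside it controls the rest.

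These results concern linear stability in the weak-coupling mean-field theory of a neutral gas. We have not shown that the NEFF state is the only attractor. Nor have we treated corrections in $\Delta_0/\mu$, or the fluctuations that can destroy FF order in isotropic systems [16]. The proof gives no numerical bound on the required number of reservoirs or on $\Gamma$, and finding the smallest stabilizing set is the main practical question. Since Eq. (13) can imprint any even polynomial profile, the method may also be useful for selecting crystalline pairing states.
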